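\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\less{\lesssim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{A Weighted T1 Theorem for Multilinear Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25; Secondary 42B20}
\keywords{Square function, Littlewood-Paley, multilinear, Carleson condition, multiple weights}

\begin{abstract}
We characterize the weighted Lebesgue space bounds of multilinear Littlewood-Paley-Stein square functions whose kernels have no regularity in the $x$ variable. For each choice of indices and Muckenhoupt weights, boundedness is equivalent to a weighted Carleson condition. This condition can be tested one cube at a time when the target index is at most $2$, but not when it is larger. The modulus of continuity of the kernel need only satisfy $\int_0^1\omega(u)\log^{-1/2}(e/u)\,du/u<\infty$, which is weaker than the Dini condition. We show that the regularity, the decay, the class of weights, and the powers of the weight constants in our results are best possible.
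\end{abstract}

\maketitle

\section{Introduction}

Let $\psi$ be a function on $\R^n$ with mean zero and some decay and smoothness, and let $\psi_t(x)=t^{-n}\psi(x/t)$. The Littlewood-Paley-Stein function
\[
g_\psi(f)=\Big(\int_0^\infty|\psi_t*f|^2\frac{dt}{t}\Big)^{1/2}
\]
is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$; see Kurtz \cite{K}, Wilson \cite{W}, and, for the sharp dependence on the weight, Lerner \cite{L}. If the convolution is replaced by $\Theta_tf(x)=\int\theta_t(x,y)f(y)dy$, then $L^2$ boundedness amounts to $|\Theta_t1(x)|^2\frac{dt\,dx}{t}$ being a Carleson measure, see Christ-Journ\'e \cite{CJ}. When $\theta_t$ is H\"older continuous in both variables, this condition also gives the weighted bounds, see Brocchi \cite{B}. With regularity in $y$ alone it does not. Martikainen-Mourgoglou-Orponen \cite{MMO} constructed such a square function that is bounded on $L^2$ but on no $L^p$ with $p>2$. For $1<p\le2$, Martikainen-Mourgoglou \cite{MM} derived $L^p$ bounds from an $L^p$ form of the Carleson condition. Zorin-Kranich \cite{ZK} proved weighted bounds for compactly supported mean zero kernels that are only Dini continuous in $y$.

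In the multilinear setting, write $\vec f=(f_1,\dots,f_m)$, $\vec1=(1,\dots,1)$, and
\[
\Theta_t(\vec f)(x)=\int_{\R^{mn}}\theta_t(x,\vec y)\prod_{i=1}^mf_i(y_i)\,d\vec y,\qquad
S(\vec f)=\Big(\int_0^\infty|\Theta_t(\vec f)|^2\frac{dt}{t}\Big)^{1/2}.
\]
We are interested in the estimate
\begin{equation}\label{bound}
\|S(\vec f)\|_{L^p(w^p)}\less\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i^{p_i})},
\end{equation}
where throughout $1<p_1,\dots,p_m<\infty$, $\frac1p=\sum\frac1{p_i}$, and $w=w_1\cdots w_m$. We use the $\ell^\infty$ norm on $\R^n$ and $\R^{mn}$, and put $\Phi^N_t(x)=t^{-n}(1+|x|/t)^{-N}$. Chaffee-Hart-Oliveira \cite{CHO} considered kernels with
\begin{align}
&|\theta_t(x,\vec y)|\less\prod_{i=1}^m\Phi_t^N(x-y_i),\label{sizeN}\\
&|\theta_t(x,\vec y)-\theta_t(x,\vec y\,')|\less t^{-mn}(|\vec y-\vec y\,'|/t)^\gamma\label{holder}
\end{align}
for some $N>n$ and $0<\gamma\le1$. They proved \eqref{bound} for all $w_i^{p_i}\in A_{p_i}$ under the \emph{strong Carleson condition}
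\[
\sup_x\int_0^\infty|\Theta_t(\vec1)(x)|^2\frac{dt}t<\infty,
\]
which they showed to be equivalent to the Carleson condition together with a two-cube test. Later work on multiple weights, such as Bui-Hormozi \cite{BH}, Cao-Yabuta \cite{CY} and Hormozi-Sawano-Yabuta \cite{HSY}, treats conical square functions or kernels with some regularity in $x$.

Our goal is to replace the strong Carleson condition by one that is necessary and sufficient, and to do so for the largest possible classes of kernels and weights. Let $\Phi:[0,\infty)\to(0,\infty)$ be non-increasing with $\int_{\R^n}\Phi(|x|)dx<\infty$, and put $\Phi_t(x)=t^{-n}\Phi(|x|/t)$. Let $\omega$ be continuous, increasing and concave on $[0,1]$, with $\omega(0)=0$. We assume that $\theta_t(x,\vec y)$ is jointly measurable and that, for $|\vec y-\vec y\,'|\le t$,
\begin{align}
&|\theta_t(x,\vec y)|\less\prod_{i=1}^m\Phi_t(x-y_i),\label{size}\\
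&|\theta_t(x,\vec y)-\theta_t(x,\vec y\,')|\less\omega(|\vec y-\vec y\,'|/t)\prod_{i=1}^m\Phi_t(x-y_i),\label{reg}
\end{align}
where
\begin{equation}\label{log}
\int_{\R^n}\Phi(|x|)\sqrt{\log(e+|x|)}\,dx<\infty,\qquad
\int_0^1\frac{\omega(u)}{\sqrt{\log(e/u)}}\frac{du}{u}<\infty.
\end{equation}
For $N\ge n$, let $\K_N$ be the class of these kernels that also satisfy \eqref{sizeN}. For $N=n$ this is no additional restriction. A geometric mean of \eqref{sizeN} and \eqref{holder} shows that the kernels of \cite{CHO} belong to $\K_N$.

Let $M$ be the Hardy-Littlewood maximal operator, and define
\[
\M_n(\vec f)=\prod_{i=1}^mMf_i,\qquad \M_N(\vec f)=\sup_{t>0}\prod_{i=1}^m\Phi_t^N*|f_i|\quad(N>n).
\]
Let $W^N_{\vec p}$ be the set of weights $\vec w=(w_1,\dots,w_m)$ for which \eqref{bound} holds with $\M_N$ in place of $S$. It contains every tuple with $w_i^{p_i}\in A_{p_i}$. It is contained in the class $A_{\vec p}$ of Lerner-Ombrosi-P\'erez-Torres-Trujillo-Gonz\'alez \cite{LOPTT}, defined by
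\[
[\vec w]_{\vec p}=\sup_Q\av{w^p}{Q}^{1/p}\prod_{i=1}^m\av{w_i^{-p_i'}}{Q}^{1/p_i'}<\infty,
\]
where $\av fQ$ is the average of $f$ over the cube $Q$. For $N>n$, we will see that $W^N_{\vec p}=A_{\vec p}$ exactly when $N\ge mn$. Finally, for $Q$ in the standard dyadic grid $\D$, put
\[
G_Q(x)=\chi_Q(x)\Big(\int_0^{\ell(Q)}|\Theta_t(\vec1)(x)|^2\frac{dt}t\Big)^{1/2}.
\]
The Carleson condition says that $\av{G_Q^2}Q\less1$, and the strong Carleson condition that $G_Q\less1$. Our main result is the following.

\begin{theorem}\label{t:main}
Let $N\ge n$, $\theta_t\in\K_N$, $\vec w\in W^N_{\vec p}$ and $v=w^p$. Then $S$ satisfies \eqref{bound} if and only if the quadratic Carleson condition
\begin{equation}\label{quad}
\Big\|\Big(\sum_{Q\in\D}c_Q^2G_Q^2\Big)^{1/2}\Big\|_{L^p(v)}\less\Big\|\Big(\sum_{Q\in\D}c_Q^2\chi_Q\Big)^{1/2}\Big\|_{L^p(v)}
\end{equation}
holds for all finitely supported families $c_Q\ge0$. Furthermore, the condition
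\begin{equation}\label{test}
\sup_{Q\in\D}\frac1{v(Q)}\int_QG_Q^p\,\log^\alpha(e+G_Q)\,v\,dx<\infty
\end{equation}
is related to \eqref{bound} as follows.
\begin{itemize}
\item[\it i.] If $p\le2$, then \eqref{test} with $\alpha=0$ is necessary and sufficient.
\item[\it ii.] If $p>2$, then \eqref{test} is necessary with $\alpha=0$ and sufficient with any $\alpha>\frac p2-1$.
\end{itemize}
\end{theorem}

The next theorem identifies the exact hypothesis for the conclusion of \cite{CHO}, which lies between {\it (ii)} and {\it (iii)} below.

\begin{theorem}\label{t:all}
Let $N\ge n$ and $\theta_t\in\K_N$. The following are equivalent.
\begin{itemize}
\item[\it i.] $\sup_{Q\in\D}\av{G_Q^r}Q<\infty$ for every $0<r<\infty$.
\item[\it ii.] The unweighted form of \eqref{bound} holds for a sequence of tuples $\vec p$ with $p\to\infty$.
\item[\it iii.] Estimate \eqref{bound} holds for all $\vec p$ and all $\vec w\in W^N_{\vec p}$.
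\end{itemize}
When they hold, we have for all $0<p<\infty$ and $v\in A_\infty$
\begin{equation}\label{CF}
\|S(\vec f)\|_{L^p(v)}\less\|\M_N(\vec f)\|_{L^p(v)},\qquad
\|S(\vec f)\|_{L^{p,\infty}(v)}\less\|\M_N(\vec f)\|_{L^{p,\infty}(v)}.
\end{equation}
In particular, $S$ maps $L^1\times\dots\times L^1$ into $L^{1/m,\infty}$.
\end{theorem}

Under the strong Carleson condition we also find the best constants. The exponents obtained in \cite{CHO} for $p=2$ were $\max(1,\frac1{p_i-1})+\max(\frac12,\frac1{p_i-1})$.

\begin{theorem}\label{t:sharp}
Let $N>n$ and $\theta_t\in\K_N$, and assume the strong Carleson condition. Up to a factor independent of the weights, the constant in \eqref{bound} is at most
\begin{itemize}
\item[\it i.] $\prod_i[w_i^{p_i}]_{A_{p_i}}^{\alpha_i}$, whenever $\alpha_i\ge\frac1{p_i-1}$ for all $i$ and $\sum_i\alpha_i\ge\frac12$;
\item[\it ii.] $[\vec w]_{\vec p}^{\max(p/2,\,p_1',\dots,p_m')}$, if $N>mn$.
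\end{itemize}
Even for kernels satisfying \eqref{sizeN} and \eqref{holder}, no other exponents are possible in {\it (i)}, and the exponent in {\it (ii)} cannot be lowered.
\end{theorem}

The hypotheses of Theorem \ref{t:main} cannot be relaxed. If either integral in \eqref{log} diverges, then $S$ can be unbounded even when $m=1$ and $\Theta_t(\vec1)=0$ (Examples \ref{ex:reg} and \ref{ex:decay}). For $p>2$ the value $\alpha=\frac p2-1$ is not sufficient, and no rearrangement invariant norm of the individual functions $G_Q$ can replace \eqref{quad} (Examples \ref{ex:bump} and \ref{ex:ri}). For $N>n$, every $\vec w\notin W^N_{\vec p}$ violates \eqref{bound} for some kernel satisfying all the hypotheses of \cite{CHO} (Proposition \ref{p:weights}).

The proofs subtract a paraproduct from $\Theta_t$, in the manner of Coifman-Meyer \cite{CM}, and dominate the remainder pointwise by a sparse square function. The stopping time is close to the one in \cite{ZK}. To go below the Dini condition, we treat $k$ consecutive scales of the kernel as one block, at a cost of $\sqrt k$, and let $k$ run through the powers of two. Square root bounds for blocks of scales were used for singular integrals by Grau de la Herr\'an-Hyt\"onen \cite{GH}, and blocks of length $2^r$ appear in Li's T1 theorem for Dini kernels \cite{Li}. For H\"older kernels with $m=1$ and $w=1$, the sufficiency in Theorem \ref{t:main}{\it (i)} is in \cite{MM}. Quadratic testing conditions come from Vuorinen \cite{V}. A change of behavior at $p=2$ was found for two weight paraproducts by Lai-Treil \cite{LT}, and \eqref{test} is a bump condition in the spirit of P\'erez \cite{P}.

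Section 2 contains the pointwise estimate and shows that \eqref{log} is needed. Section 3 compares the Carleson conditions. In Section 4 we prove Theorems \ref{t:main}, \ref{t:all} and \ref{t:sharp} and describe the class $W^N_{\vec p}$.

\section{A Reduced T1 Theorem under Minimal Kernel Conditions}

For $Q\in\D$, let $Q^{(l)}$ be its $l$-th dyadic ancestor and $3Q$ its concentric triple. Let $E_j$ denote averaging over the dyadic cubes of side $2^j$. For $\ell(Q)=2^j$, $k\ge1$ and $l\ge0$, define
\[
\delta_{k,l}(f,Q)=\av{|E_{j-k}f-\av fQ|}{3Q^{(l)}}.
\]
The following lemma is the source of both square roots in \eqref{log}.

\begin{lemma}\label{l:block}
Let $F\in\D$, $f\in L^1(3F)$ and $\lambda>0$. Let $\G$ be a family of dyadic subcubes of $F$ such that $\av{|f|}{3R}\le\lambda$ whenever $Q\in\G$, $R\in\D$ and $Q\subset R\subset F$. Then
\[
\sum_{Q\in\G:\,Q^{(l)}\subset F}\delta_{k,l}(f,Q)^2|Q|\le C_n(k+l)\lambda^2|F|.
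\]
\end{lemma}

\begin{proof}
We may assume that $\G\ne\emptyset$, so that $\av{|f|}{3F}\le\lambda$, and that $f=0$ outside $3F$. Let $f=g+b$, $b=\sum_Pb_P$, be the dyadic Calder\'on-Zygmund decomposition at height $3^n\lambda$. The cubes $P$ satisfy $\ell(P)<\ell(F)$, and $\|g\|_2^2\less\lambda^2|F|$.

Suppose that $Q\in\G$, $Q\subset R\subset F$, and $P$ meets $3R$. We claim that $\ell(P)<\ell(R)$, so that $P\subset3R$. Otherwise the ancestor $R'\subset F$ of $R$ with $\ell(R')=\ell(P)$ would satisfy $P\subset3R'$. This would give $\av{|f|}P\le3^n\av{|f|}{3R'}\le3^n\lambda$, which is false.

Taking $R=Q$ gives $\av bQ=0$. Now take $R=Q^{(l)}$. Since $E_{j-k}b_P=0$ when $\ell(P)\le2^{j-k}$,
\[
\delta_{k,l}(b,Q)\le\eta_R:=\frac2{|3R|}\sum_{\substack{P\subset3R\\2^{-k-l}\ell(R)<\ell(P)<\ell(R)}}\int_P|f|\le2\lambda.
\]
Each $P$ occurs in $\eta_R$ for at most $3^n(k+l)$ cubes $R$. So the contribution of $b$ is at most a constant times $\lambda\sum_R\eta_R|R|\less(k+l)\lambda\|f\|_1\less(k+l)\lambda^2|F|$.

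For $g$ we insert $E_{j+l}g$ and $\av g{Q^{(l)}}$ and use Jensen's inequality, which gives
\begin{align*}
\sum_{\ell(Q)=2^j}\delta_{k,l}(g,Q)^2|Q|&\less\|E_{j-k}g-E_{j+l}g\|_2^2+\|E_jg-E_{j+l}g\|_2^2\\
&\qquad+\sum_{e\in\{-1,0,1\}^n}\|E_{j+l}g(\cdot+2^{j+l}e)-E_{j+l}g\|_2^2.
\end{align*}
Let $D_i=E_i-E_{i+1}$. By orthogonality of the functions $D_ig$, the first two terms sum over $j\in\Z$ to $(k+2l)\|g\|_2^2$. For $i\ge j$, the function $D_ig$ is constant on dyadic cubes of side $2^i$, and translation by $2^je$ moves only a fraction $O(2^{j-i})$ of such a cube out of it. Hence
\[
\|E_jg(\cdot+2^je)-E_jg\|_2\less\sum_{i\ge j}2^{(j-i)/2}\|D_ig\|_2.
\]
By Young's inequality the third term sums to $O(\|g\|_2^2)$.
\end{proof}

The Whitney regions $Q\times(\ell(Q)/2,\ell(Q)]$, $Q\in\D$, partition $\R^{n+1}_+$. For $(x,t)$ in the region of $Q$, define
\[
R_t(\vec f)(x)=\Theta_t(\vec f)(x)-\Theta_t(\vec1)(x)\prod_{i=1}^m\av{f_i}Q.
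\]
For $F\in\D$, put
\[
T_F(f)=\begin{cases}\sup_{l\ge0}\av{|f|}{3F^{(l)}},&N=n,\\[2pt] \sum_{l\ge0}2^{-(N-n)l}\av{|f|}{3F^{(l)}},&N>n,\end{cases}
\]
and let $\Gamma_F=\prod_i\av{|f_i|}{3F}$ and $\Lambda_F=\prod_iT_F(f_i)$. If $N>n$, summing a geometric series gives $T_F(f)\less\Phi^N_{\ell(F)}*|f|$ on $F$. So for every $N\ge n$,
\begin{equation}\label{Lambda}
\Gamma_F\le\Lambda_F\less\inf_F\M_N(\vec f).
\end{equation}
We call $\F\subset\D$ \emph{sparse} if, for each $F\in\F$, the members of $\F$ strictly contained in $F$ cover at most half of $F$. The next theorem assumes no cancellation at all.

\begin{theorem}\label{t:sparse}
Let $\theta_t\in\K_N$, $f_1,\dots,f_m\in L^1$ and $Q_0\in\D$. There is a sparse family $\F$ of subcubes of $Q_0$, with $Q_0\in\F$, such that on $Q_0$
\begin{align}
\int_0^{\ell(Q_0)}|R_t(\vec f)|^2\frac{dt}t&\less\sum_{F\in\F}\Lambda_F^2\chi_F,\label{sparseR}\\
\int_0^{\ell(Q_0)}|\Theta_t(\vec f)|^2\frac{dt}t&\less\sum_{F\in\F}\Lambda_F^2(\chi_F+G_F^2).\label{sparseS}
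\end{align}
Moreover, if $Q\subset Q_0$ is dyadic and $F$ is the smallest member of $\F$ containing it, then
\begin{equation}\label{principal}
\av{|f_i|}{3Q}\less\av{|f_i|}{3F},\qquad i=1,\dots,m.
\end{equation}
The constants do not depend on $\vec f$ or $Q_0$.
\end{theorem}

\begin{proof}
Put $a_0=\Phi(0)$, $\omega_0=1$, and for $l,r\ge1$ put $a_l=2^{ln}\Phi(2^{l-1})$ and $\omega_r=\omega(2^{1-2^{r-1}})$. Since $\Phi$ and $\omega$ are monotone, \eqref{log} gives
\begin{equation}\label{sums}
\sum_{l\ge0}a_l\sqrt{1+l}<\infty,\qquad\sum_{r\ge0}\omega_r2^{r/2}<\infty.
\end{equation}
Fix $F\in\D$. Let $\G(F)$ consist of the dyadic $Q\subset F$ such that $\av{|f_i|}{3R}\le K\av{|f_i|}{3F}$ for all $i$ and all dyadic $R$ with $Q\subset R\subset F$. By the weak $(1,1)$ bound for $M$, we can fix $K=K(m,n)\ge1$ so that the dyadic subcubes of $F$ outside $\G(F)$ cover at most a quarter of $F$.

Let $Q\in\G(F)$ with $\ell(Q)=2^j$ and $Q^{(s)}=F$, and let $(x,t)$ lie in the Whitney region of $Q$. Define $\Psi(y)=a_l/|3Q^{(l)}|$, where $l\ge0$ is the least index with $y\in3Q^{(l)}$. Then $\Phi_t(x-y)\less\Psi(y)$, and $\Psi$ is constant on dyadic cubes of side $2^j$. We split
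\[
R_t(\vec f)(x)=\int_{\R^{mn}}\theta_t(x,\vec y)\Big(\prod_if_i(y_i)-\prod_i\av{f_i}Q\Big)d\vec y=I+II,
\]
where $I$ is the integral over $(3F)^m$ and $II$ is the integral over its complement.

\emph{The term $I$.} Let $\mathbb E_j$ denote averaging over dyadic cubes of side $2^j$ in $\R^{mn}$. With $\vartheta=\theta_t(x,\cdot)$, put
\[
\vartheta_0=\mathbb E_{j-1}\vartheta,\qquad\vartheta_r=(\mathbb E_{j-2^r}-\mathbb E_{j-2^{r-1}})\vartheta\quad(r\ge1).
\]
By \eqref{size} and \eqref{reg}, $|\vartheta_r(\vec y)|\less\omega_r\prod_i\Psi(y_i)$ and $\vartheta=\sum_r\vartheta_r$ uniformly. Since $\vartheta_r$ is constant on dyadic cubes of side $2^{j-2^r}$, we may replace each $f_i(y_i)$ by $E_{j-2^r}f_i(y_i)$ when integrating against it. Therefore
\[
|I|\less\sum_r\omega_r\int_{(3F)^m}\Big|\prod_iE_{j-2^r}f_i(y_i)-\prod_i\av{f_i}Q\Big|\prod_i\Psi(y_i)\,d\vec y.
\]
We telescope the difference of products. Because $Q\in\G(F)$, for each $h$ we have
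\[
\int_{3F}\big(|E_{j-2^r}f_h|+|\av{f_h}Q|\big)\Psi\less\sum_{l\le s}a_l\big(\av{|f_h|}{3Q^{(l)}}+\av{|f_h|}{3Q}\big)\less\av{|f_h|}{3F}.
\]
It follows that
\[
|I|\less\mu_Q:=\sum_{i=1}^m\prod_{h\ne i}\av{|f_h|}{3F}\sum_{r\ge0}\sum_{l\le s}\omega_ra_l\,\delta_{2^r,l}(f_i,Q).
\]
The number $\mu_Q$ depends on $F$, but not on $(x,t)$. By Minkowski's inequality, Lemma \ref{l:block} and \eqref{sums},
\begin{equation}\label{mu}
\Big(\sum_{Q\in\G(F)}\mu_Q^2|Q|\Big)^{1/2}\less\sum_{r,l}\omega_ra_l\sqrt{2^r+l}\;\Gamma_F|F|^{1/2}\less\Gamma_F|F|^{1/2}.
\end{equation}

\emph{The term $II$.} Here only the size of the kernel matters. If $N>n$, we use \eqref{sizeN}; that is, in this step we replace $\Phi_t$ by $\Phi_t^N$ and $a_l$ by $2^{-(N-n)l}$. Put $\tau_s=\sum_{l>s}a_l$. Minkowski's inequality gives $(\sum_s\tau_s^2)^{1/2}\le\sum_la_l\sqrt l<\infty$. For either definition of $T_F$,
\[
\int_{(3F)^c}\Phi_t(x-y)|f_i(y)|dy\less\sum_{l>s}a_l\av{|f_i|}{3F^{(l-s)}}\less\tau_sT_F(f_i).
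\]
Also $\int_{(3F)^c}\Phi_t(x-y)dy\less\tau_s$. Since $Q\in\G(F)$, both $\int_{3F}\Phi_t(x-y)|f_i(y)|dy$ and $|\av{f_i}Q|$ are $O(T_F(f_i))$. In $II$ at least one variable lies outside $3F$, so $|II|\less\tau_s\Lambda_F$.

\emph{The stopping time.} Let $\T(F)$ consist of the $Q\in\G(F)$ with
\[
\sum_{R\in\D:\,Q\subset R\subset F}\mu_R^2\le K'\Gamma_F^2.
\]
By \eqref{mu} and Chebyshev's inequality, we can fix $K'$ so that the cubes of $\G(F)\setminus\T(F)$ cover at most a quarter of $F$. Define the children of $F$ to be its maximal dyadic subcubes outside $\T(F)$. They cover at most half of $F$. The family $\T(F)$ contains all ancestors within $F$ of its members, so it consists exactly of the subcubes of $F$ that lie in no child.

Let $\F$ consist of $Q_0$, its children, their children, and so on. It is sparse, the families $\T(F)$ partition the dyadic subcubes of $Q_0$, and \eqref{principal} holds. For $x\in F$,
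\[
\sum_{Q\in\T(F):\,x\in Q}\int_{\ell(Q)/2}^{\ell(Q)}|R_t(\vec f)(x)|^2\frac{dt}t\less K'\Gamma_F^2+\sum_s\tau_s^2\Lambda_F^2\less\Lambda_F^2.
\]
Summing over $F$ proves \eqref{sparseR}. For $Q\in\T(F)$ we have $\prod_i|\av{f_i}Q|\less\Gamma_F$. So these cubes contribute $O(\Gamma_F^2G_F^2)$ to the square integral of $\Theta_t(\vec f)-R_t(\vec f)$, and \eqref{sparseS} follows.
\end{proof}

We close this section by showing that both conditions in \eqref{log} are needed. For the rest of the paper, fix $\varphi=\chi_{[-1/2,1/2]^n}*\eta$, where $\eta\ge0$ is smooth, supported in $[-\frac14,\frac14]^n$, and has integral one. If $u$ is $t\Z^n$-periodic, then $\varphi_t*u$ is identically equal to the mean of $u$. Write $y^1$ for the first coordinate of $y\in\R^n$. For a finite set $I$ of positive integers, we use the classical Riesz products and lacunary sums (see \cite{Z})
\[
h_I(y)=\operatorname{Im}\prod_{\nu\in I}\Big(1+\frac{i}{\sqrt{|I|}}\cos(2\pi4^\nu y^1)\Big),\qquad U_J(y)=\sum_{\nu=1}^J\cos(2\pi4^\nu y^1).
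\]
Then $|h_I|\le\sqrt e$ and $|\nabla h_I|\less4^{\max I}$. The sums $\sum\epsilon_\nu4^\nu$ with $\epsilon_\nu\in\{0,\pm1\}$ are distinct. Hence $h_I$ has mean zero, and $h_I(y)\cos(2\pi4^\nu y^1)$ has mean $\frac12|I|^{-1/2}$ if $\nu\in I$ and mean zero otherwise. For integers $0\le k<\min I$ we obtain
\begin{equation}\label{riesz}
\varphi_{4^{-k}}*h_I=0,\qquad\varphi_{4^{-k}}*(h_IU_J)=\frac{|I\cap[1,J]|}{2\sqrt{|I|}}+O(1).
\end{equation}
Indeed, the terms of $U_J$ with $\nu>k$ give their means. In a term with $\nu\le k$ we may subtract from the cosine its value at the point of evaluation, which leaves $O(4^{\nu-k})$.

In both examples $\theta_t=0$ for $t>1$, and $j\ge1$ is determined by $4^{-j}<t\le4^{1-j}$. We test on $f_1=U_{2L}\chi_B$ and $f_2=\dots=f_m=\chi_B$, where $B=[-2,2]^n$. Zygmund's inequality $\|U_{2L}\|_{L^s(B)}\le C_s\sqrt L$, $s<\infty$, and the reverse H\"older inequality show that the right side of \eqref{bound} is $O(\sqrt L)$ whenever $w_i^{p_i}\in A_{p_i}$. We will find $L$ values of $j$ for which $\Theta_t(\vec f)\ge D_L$ on $[-1,1]^n$, where $D_L\to\infty$. Then $S(\vec f)\ge\sqrt L\,D_L$ on this cube. So \eqref{bound} fails for all indices and all such weights.

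\begin{example}\label{ex:reg}
Suppose that the second integral in \eqref{log} diverges. Put $u_r=4^{-2^{r+1}}$ and $d_r=\omega(u_r)-\omega(u_{r+1})$ for $r\ge0$. Then $\sum\omega(u_r)2^{r/2}=\infty$. Since $\omega(u_r)=\sum_{s\ge r}d_s$, also $\sum d_r2^{r/2}=\infty$. This remains true after we replace $d_r$ by $0$ whenever $d_r<u_r^{1/2}$. We claim that
\begin{equation}\label{modulus}
\sum_rd_r\min(1,u/u_r)\less\omega(u),\qquad0<u\le1.
\end{equation}
The terms with $u_r\le u$ sum to at most $\omega(u)$. If $R$ is the largest index with $u_R>u$ and $d_R\ne0$, then $\sum_{r<R}d_r/u_r\less u_R^{-1/2}\le d_R/u_R$. By concavity $d_R/u_R\le\omega(u_R)/u_R\le\omega(u)/u$, which proves the claim. Now let $I_{j,r}=\{j+2^r+1,\dots,j+2^{r+1}\}$ and
\[
\theta_t(x,\vec y)=\sum_{r\ge0}d_rh_{I_{j,r}}(y_1)\prod_{i=1}^m\varphi_{4^{-j}}(x-y_i).
\]
This kernel is supported where $|x-y_i|\le t$. By \eqref{modulus} and $u\less\omega(u)$, it satisfies \eqref{size} and \eqref{reg} for any $\Phi$. By \eqref{riesz}, $\Theta_t(\vec1)=0$, and for $j\le L$ and $|x|\le1$,
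\[
\Theta_t(\vec f)(x)\ge\frac12\sum_{2^{r+1}\le L}d_r2^{r/2}-C.
\]
The right side tends to infinity with $L$.
\end{example}

\begin{example}\label{ex:decay}
Suppose that the first integral in \eqref{log} diverges. For $l\ge1$ put $d_l=4^{ln}(\Phi(4^{l+1})-\Phi(4^{l+2}))$. Then $\sum d_l<\infty$. Since $4^{ln}\Phi(4^{l+1})=\sum_{k\ge l}4^{(l-k)n}d_k$, we have $\sum d_l\sqrt l=\infty$. Define
\[
\theta_t(x,\vec y)=\sum_{l=1}^jd_l\,h_{\{j-l+1,\dots,j\}}(y_1)\,\varphi_{4^{l-j}}(x-y_1)\prod_{i=2}^m\varphi_{4^{-j}}(x-y_i).
\]
The $l$-th term and $t$ times its gradient in $\vec y$ are $O(d_l4^{-ln}t^{-mn})$. Within distance $t$ of its support we have $|x-y_1|\le4^{l+1}t$, and $|x-y_i|\le2t$ for $i\ge2$. As $\sum_{l:\,4^{l+1}\ge s}4^{-ln}d_l\le\Phi(s)$, conditions \eqref{size} and \eqref{reg} hold with $\omega(u)=u$, and hence with any $\omega$. By \eqref{riesz}, $\Theta_t(\vec1)=0$, and $\Theta_t(\vec f)(x)\ge\frac12\sum_{l\le L}d_l\sqrt l-C$ for $L<j\le2L$ and $|x|\le1$.
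\end{example}

\section{Weighted and Quadratic Carleson Conditions}

Since $\theta_t$ has no regularity in $x$, the function $\Theta_t(\vec1)(x)$ can be any bounded measurable function of $(x,t)$. No John-Nirenberg inequality is available for $G_Q$, and the right Carleson condition depends on $p$ and on the weight. We begin with the embedding that such conditions provide. For $p\le2$ its proof is the one in \cite{MM}.

\begin{lemma}\label{l:embed}
For $Q\in\D$, let $\beta_Q\ge0$ be a function supported in $Q$, and put $B_Q=(\sum_{R\subset Q}\beta_R)^{1/2}$. Let $v$ be a locally integrable weight and $0<p<\infty$. Let $\alpha=0$ if $p\le2$, and $\alpha>\frac p2-1$ if $p>2$. If $\int_QB_Q^p\log^\alpha(e+B_Q)v\less v(Q)$ for all $Q\in\D$, then for all $c_Q\ge0$
\begin{equation}\label{embed}
\Big\|\Big(\sum_Qc_Q^2\beta_Q\Big)^{1/2}\Big\|_{L^p(v)}\less\big\|\sup_Qc_Q\chi_Q\big\|_{L^p(v)}.
\end{equation}
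\end{lemma}

\begin{proof}
We may assume that only finitely many $c_Q$ are non-zero. Let $\Omega_k=\{\sup_Qc_Q\chi_Q>2^k\}$, and let $b_k$ be the sum of the functions $B_Q$ over the maximal cubes with $c_Q>2^k$. Then
\[
\sum_Qc_Q^2\beta_Q\le4\sum_{k\in\Z}4^kb_k^2,\qquad\int b_k^p\log^\alpha(e+b_k)v\less v(\Omega_k).
\]
It suffices to bound $\int(\sum_k4^kb_k^2)^{p/2}v$ by $\sum_k2^{kp}v(\Omega_k)$. For $p\le2$ this follows from the subadditivity of $u\mapsto u^{p/2}$.

For $p>2$, let $E_{k,0}=\{0<b_k\le1\}$ and $E_{k,j}=\{2^{j-1}<b_k\le2^j\}$ for $j\ge1$. Put $X_j=\sum_k4^{k+j}\chi_{E_{k,j}}$. A sum of distinct powers of $4$ is comparable to its largest term, so $X_j^{p/2}\less\sum_k2^{(k+j)p}\chi_{E_{k,j}}$. The series $\sum_j(1+j)^{-\alpha/(p/2-1)}$ converges, so H\"older's inequality gives
\[
\int\Big(\sum_jX_j\Big)^{p/2}v\less\sum_j(1+j)^\alpha\int X_j^{p/2}v\less\sum_k2^{kp}\sum_j(1+j)^\alpha2^{jp}v(E_{k,j}).
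\]
The inner sum is $O(v(\Omega_k))$, and $\sum_k4^kb_k^2\le\sum_jX_j$ almost everywhere.
\end{proof}

\begin{lemma}\label{l:Ainfty}
If $\sup_Q\av{B_Q^r}Q<\infty$ for all $r<\infty$, then the hypothesis of Lemma \ref{l:embed} holds for all $0<p<\infty$ and $v\in A_\infty$. In particular, for these $p$ and $v$, uniformly over sparse families $\F$,
\begin{equation}\label{sparseembed}
\Big\|\Big(\sum_{F\in\F}c_F^2\chi_F\Big)^{1/2}\Big\|_{L^p(v)}\less\big\|\sup_{F\in\F}c_F\chi_F\big\|_{L^p(v)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $s>1$ with $\av{v^s}Q^{1/s}\less\av vQ$ for all $Q$. By H\"older's inequality $\int_QB_Q^{p+1}v\less\av{B_Q^{(p+1)s'}}Q^{1/s'}v(Q)\less v(Q)$, which gives the first assertion. For the second, take $\beta_Q=\chi_Q$ if $Q\in\F$ and $\beta_Q=0$ otherwise. Then $|\{B_Q^2>k\}|\le2^{-k}|Q|$ for $k=0,1,\dots$, so the first assertion applies.
\end{proof}

From now on we let
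\[
\beta_Q(x)=\chi_Q(x)\int_{\ell(Q)/2}^{\ell(Q)}|\Theta_t(\vec1)(x)|^2\frac{dt}t,
\]
so that $B_Q=G_Q$.

\begin{proposition}\label{p:conditions}
Let $0<p<\infty$ and let $v$ be a locally integrable weight. Condition \eqref{quad} implies \eqref{test} with $\alpha=0$. Conversely, \eqref{test} with $\alpha$ as in Lemma \ref{l:embed} implies \eqref{quad}.
\end{proposition}

\begin{proof}
For the first statement, apply \eqref{quad} to a single cube. For the second, given $c_Q$, put $\tilde c_R=(\sum_{Q\supset R}c_Q^2)^{1/2}$. Then
\begin{equation}\label{tilde}
\sum_R\tilde c_R^{\,2}\beta_R=\sum_Qc_Q^2G_Q^2,\qquad\sup_R\tilde c_R\chi_R=\Big(\sum_Qc_Q^2\chi_Q\Big)^{1/2}.
\end{equation}
So \eqref{quad} is \eqref{embed} for the family $\tilde c_R$.
\end{proof}

The following examples use the kernels $\theta_t(x,\vec y)=b(x,t)\prod_i\varphi_t(x-y_i)$ with $0\le b\le1$. They satisfy \eqref{sizeN} and \eqref{holder} for every $N$, and $\Theta_t(\vec1)(x)=b(x,t)$.

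\begin{example}\label{ex:strong}
Let $b=\chi_{\{|x|<t\}}$. Then $G_Q^2=\chi_Q\log_+(\ell(Q)/|x|)$. Condition {\it (i)} of Theorem \ref{t:all} holds, but the functions $G_Q$ are not bounded. So the strong Carleson condition is not necessary for the conclusion of \cite{CHO}.
\end{example}

\begin{example}\label{ex:bump}
Let $p>2$, $q=p/2$ and $v=1$. We construct $b$ for which \eqref{test} holds with $\alpha=q-1$ but \eqref{quad} fails. Fix $J\ge2$. Put $L_j=\lceil2^{j/q}j^{-1/q'}\rceil$, $\nu_0=0$, and $\nu_{k+1}=\nu_k+L_{J-k}$ for $0\le k<J$. Let $\Omega_k$ be the set of $x\in[0,1)^n$ such that the binary digits of $x^1$ in the places $\nu_1,\dots,\nu_k$ vanish. It is a union of dyadic cubes of side $2^{-\nu_k}$, and $|\Omega_k|=2^{-k}$. Define
\[
b_J(x,t)=\chi_{\Omega_J}(x)\chi_{(2^{-\nu_J},1]}(t).
\]
Let $Q\subset[0,1)^n$ be dyadic. If $\ell(Q)\le2^{-\nu_J}$, then $G_Q=0$. Otherwise $2^{-\nu_{k+1}}<\ell(Q)\le2^{-\nu_k}$ for some $k<J$. With $j=J-k$, the function $G_Q$ is supported on a fraction at most $2^{-j}$ of $Q$, and
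\[
G_Q^2\le L_1+\dots+L_j\less2^{j/q}j^{-1/q'}.
\]
As $q/q'=q-1$, we get $\av{G_Q^p\log^{q-1}(e+G_Q)}Q\less1$, uniformly in $J$.

Now let $c_Q^2=2^{k/q}(J-k)^{-1/q}$ for the dyadic cubes of side $2^{-\nu_k}$ in $\Omega_k$, $0\le k<J$, and let $c_Q=0$ otherwise. Summing geometric series gives
\[
\int\Big(\sum_Qc_Q^2\chi_Q\Big)^q\less\sum_{k<J}\frac1{J-k}\less\log J.
\]
On $\Omega_J$, however,
\[
\sum_Qc_Q^2G_Q^2\gtrsim\sum_{k<J}2^{k/q}(J-k)^{-1/q}L_{J-k}\gtrsim2^{J/q}\log J,
\]
so $\int(\sum_Qc_Q^2G_Q^2)^q\gtrsim(\log J)^q$. Since $q>1$, the constant in \eqref{quad} tends to infinity with $J$. We obtain $b$ by translating the functions $b_J$ to distinct dyadic unit cubes and adding them. Condition \eqref{test} for larger cubes follows by summing over their unit subcubes.
\end{example}

\begin{example}\label{ex:ri}
Let $p>2$, $v=1$, and let $X$ be a rearrangement invariant Banach function space on $[0,1)^n$. Write $\|G_Q\|_{X(Q)}$ for the norm of $G_Q$ after rescaling $Q$ to the unit cube. We show that the condition $\sup_Q\|G_Q\|_{X(Q)}<\infty$ is not equivalent to \eqref{quad}. If $\|\cdot\|_X\less\|\cdot\|_p$, then it is not sufficient, by Example \ref{ex:bump}.

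Otherwise there are simple functions $g_k\ge0$ with $\|g_k\|_p\le1$ and $\|g_k\|_X\to\infty$. Choose distinct dyadic unit cubes $Q_k$ and integers $J_k\ge0$ with $2^{-J_k}\le\exp(-\|g_k\|_\infty^2)$. Let $g(x)=g_k(2^{J_k}x\bmod1)$ on $Q_k$, and $g=0$ elsewhere. Let $b$ be the indicator of $\{\exp(-g(x)^2)<t\le1\}$. Then $G_{Q_k}=g\chi_{Q_k}$, so $\|G_{Q_k}\|_{X(Q_k)}\to\infty$. On the other hand, on $Q_k$ we have
\[
\sum_Qc_Q^2G_Q^2\le g^2\sum_{\ell(Q)>2^{-J_k}}c_Q^2\chi_Q.
\]
The last sum is constant on each dyadic cube of side $2^{-J_k}$, and the average of $g^p$ over such a cube is at most one. Thus \eqref{quad} holds, and the condition is not necessary.
\end{example}

\section{The Full Weighted T1 Theorem and Sharp Constants}

We use the following results from \cite{LOPTT}. The maximal operator
\[
\M(\vec f)(x)=\sup_{Q\ni x}\prod_i\av{|f_i|}Q
\]
satisfies \eqref{bound} if and only if $\vec w\in A_{\vec p}$. In that case $w^p$ and all the $w_i^{-p_i'}$ belong to $A_\infty$. Since $\M\less\M_N\less\M_n$, the inclusions for $W^N_{\vec p}$ stated in the introduction follow. In particular, if $\vec w\in W^N_{\vec p}$, then $w^p\in A_\infty$ and $L^{p_i}(w_i^{p_i})\subset L^1_{loc}$.

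We also record a limiting argument. Suppose that the right side of \eqref{sparseR} or \eqref{sparseS} has been estimated uniformly in $Q_0$ for integrable $f_i$ with compact support. Letting $Q_0$ increase through the dyadic cubes with a vertex at the origin, we obtain the estimate on each of the $2^n$ orthants by monotone convergence. Next let the $f_i$ be general, with $\M_N(\vec f)<\infty$ almost everywhere. The integral defining $\Theta_t(\vec f)(x)$ converges absolutely wherever $\M_N(\vec f)(x)<\infty$. So we can truncate the $f_i$ and pass to the limit by dominated convergence and Fatou's lemma.

\begin{proof}[Proof of Theorem \ref{t:main}]
Assume \eqref{quad}, which extends to all non-negative families by monotone convergence. By \eqref{quad}, \eqref{sparseembed} and \eqref{Lambda},
\[
\Big\|\Big(\sum_{F\in\F}\Lambda_F^2(\chi_F+G_F^2)\Big)^{1/2}\Big\|_{L^p(v)}\less\Big\|\Big(\sum_{F\in\F}\Lambda_F^2\chi_F\Big)^{1/2}\Big\|_{L^p(v)}\less\|\M_N(\vec f)\|_{L^p(v)}.
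\]
With \eqref{sparseS} and the limiting argument, this proves \eqref{bound}.

Conversely, assume \eqref{bound}. By \eqref{sparseR}, \eqref{sparseembed} and \eqref{Lambda}, the square function of $R_t$ satisfies \eqref{bound} without any cancellation hypothesis. Taking the difference, we get for compactly supported $f_i\ge0$
\begin{equation}\label{para}
\Big\|\Big(\sum_R\beta_R\prod_i\av{f_i}R^2\Big)^{1/2}\Big\|_{L^p(v)}\less\prod_i\|f_iw_i\|_{p_i}.
\end{equation}
Given a finitely supported family $c_Q$, put $H=(\sum c_Q^2\chi_Q)^{1/2}$ and $f_i=(Hw)^{p/p_i}w_i^{-1}$. Then $\prod_if_i=H$, and the right side of \eqref{para} equals $\|H\|_{L^p(v)}$. By H\"older's inequality,
\[
\prod_i\av{f_i}R\ge\av{H^{1/m}}R^m\ge\Big(\sum_{Q\supset R}c_Q^2\Big)^{1/2}=\tilde c_R.
\]
Now \eqref{para} and \eqref{tilde} give \eqref{quad}. Statements {\it (i)} and {\it (ii)} follow from Proposition \ref{p:conditions}.
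\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Clearly {\it (iii)} implies {\it (ii)}. By Theorem \ref{t:main}, {\it (ii)} gives $\sup_Q\av{G_Q^p}Q<\infty$ for arbitrarily large $p$, which is {\it (i)}. Assume {\it (i)}. By Lemma \ref{l:Ainfty} and Proposition \ref{p:conditions}, \eqref{quad} holds for all $0<p<\infty$ and $v\in A_\infty$. With \eqref{sparseembed} we get
\begin{equation}\label{allp}
\Big\|\Big(\sum_{F\in\F}c_F^2(\chi_F+G_F^2)\Big)^{1/2}\Big\|_{L^p(v)}\less\big\|\sup_{F\in\F}c_F\chi_F\big\|_{L^p(v)}.
\end{equation}
Taking $c_F=\Lambda_F$ gives the first estimate in \eqref{CF}, and hence {\it (iii)}.

For the second estimate, let $H=\M_N(\vec f)$ and $\lambda>0$. At a point where $H\le\lambda$, every $F$ containing it has $\Lambda_F\le C\lambda$, by \eqref{Lambda}. Apply \eqref{allp} with exponent $2p$ and $c_F=\min(\Lambda_F,C\lambda)$. This gives
\[
v\{S(\vec f)>\lambda\}\less v\{H>\lambda\}+\lambda^{-2p}\int\min(H,\lambda)^{2p}v\less\lambda^{-p}\|H\|^p_{L^{p,\infty}(v)}.
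\]
The endpoint bound follows from $H\less\prod Mf_i$ and H\"older's inequality for weak Lebesgue spaces.
\end{proof}

If $\Theta_t$ is a convolution operator for each $t$, then $G_Q$ is constant on $Q$. So in that case a single instance of \eqref{bound}, with any $\vec p$ and any $\vec w\in W^N_{\vec p}$, implies the strong Carleson condition. This removes the restriction $p\ge2$ from \cite[Theorem 1.2]{CHO}.

We turn to the class of weights.

\begin{proposition}\label{p:weights}
Let $N>n$.
\begin{itemize}
\item[\it i.] If $\vec w\notin W^N_{\vec p}$, then \eqref{bound} fails for some kernel that satisfies \eqref{sizeN}, \eqref{holder} and the strong Carleson condition.
\item[\it ii.] $W^N_{\vec p}=A_{\vec p}$ if and only if $N\ge mn$.
\end{itemize}
\end{proposition}

\begin{proof}
For {\it (i)}, use monotone convergence to choose bounded, compactly supported $f_i^k\ge0$ with $\|f_i^kw_i\|_{p_i}=1$ and $\|\M_N(\vec f^{\,k})w\|_p\ge4^k$. Choose measurable $t_k:\R^n\to2^\Z$ such that $\prod_i\Phi^N_t*f_i^k(x)\gtrsim\M_N(\vec f^{\,k})(x)$ for $t_k(x)<t\le2t_k(x)$. The kernel
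\[
\theta_t(x,\vec y)=\sum_{k\ge1}2^{-k}\chi_{(t_k(x),2t_k(x)]}(t)\prod_i\Phi^N_t(x-y_i)
\]
satisfies \eqref{sizeN} and \eqref{holder}, and it satisfies the strong Carleson condition by Minkowski's inequality. But $S(\vec f^{\,k})\gtrsim2^{-k}\M_N(\vec f^{\,k})$, so \eqref{bound} fails.

Statement {\it (ii)} is clear for $m=1$, so let $m\ge2$. Let $P_0\subset P_1\subset\cdots$ be cubes with $|P_l|=2^{ln}|P_0|$, and let $r\ge1$. For $l\le L$ we have $\av{|f|}{P_l}\le2^{n(L-l)/r}\av{|f|^r}{P_L}^{1/r}$. Expanding the product below and grouping its terms by their largest index $L$, we get
\begin{equation}\label{group}
\prod_i\sum_{l\ge0}2^{-(N-n)l}\av{|f_i|}{P_l}\less\sum_{L\ge0}2^{-(N-n-(m-1)n/r)L}\prod_i\av{|f_i|^r}{P_L}^{1/r}.
\end{equation}
So if $N\ge mn$ and $r>1$, then $\M_N(\vec f)\less\M(|f_1|^r,\dots,|f_m|^r)^{1/r}$. If $\vec w\in A_{\vec p}$, the reverse H\"older inequality for the weights $w_i^{-p_i'}$ gives $(w_1^r,\dots,w_m^r)\in A_{\vec p/r}$ for some $1<r<\min p_i$. Hence $\vec w\in W^N_{\vec p}$.

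Suppose now that $N<mn$, and let $0<m\epsilon<mn-N$. Put $w_i=|x|^{n/p_i'-\epsilon}$ for $i<m$, and $w_m=|x|^{-n/p_m-(m-1)n+m\epsilon}$. Then $w=|x|^{\epsilon-n/p}$. The powers $w^p$ and $w_i^{-p_i'}$ are all locally integrable, so $\vec w\in A_{\vec p}$ by homogeneity. The function $f_m=|y|^{N-n}\chi_{\{|y|>1\}}$ belongs to $L^{p_m}(w_m^{p_m})$, and $\Phi^N_t*f_m\equiv\infty$. Thus $\vec w\notin W^N_{\vec p}$.
\end{proof}

For Theorem \ref{t:sharp} we need the weighted bound for sparse operators. It is known, see Li-Moen-Sun \cite{LMS} and \cite{BH}; we include a proof in the form that we use.

\begin{lemma}\label{l:sparseweight}
If $\F$ is sparse, $1\le r<\infty$ and $\vec w\in A_{\vec p}$, then
\[
\Big\|\Big(\sum_{F\in\F}\Gamma_F^r\chi_F\Big)^{1/r}\Big\|_{L^p(w^p)}\less[\vec w]_{\vec p}^{\kappa}\prod_i\|f_iw_i\|_{p_i},\qquad\kappa=\max(p/r,p_1',\dots,p_m').
\]
\end{lemma}

\begin{proof}
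Let $v=w^p$, $\sigma_i=w_i^{-p_i'}$ and $q=\min(p,r)$. Let $E_F$ be the part of $F$ not covered by smaller members of $\F$. These sets are disjoint and $|E_F|\ge|F|/2$. Put $\rho_0=v(3F)/v(E_F)\ge1$ and $\rho_i=\sigma_i(3F)/\sigma_i(E_F)\ge1$. H\"older's inequality gives $|E_F|^m\le v(E_F)^{1/p}\prod\sigma_i(E_F)^{1/p_i'}$, so $\rho_0^{1/p}\prod\rho_i^{1/p_i'}\less[\vec w]_{\vec p}$. Therefore $\rho_0^{1-q/p}\prod\rho_i^{q/p_i}\less[\vec w]_{\vec p}^{q\kappa-q}$, and
\begin{align*}
v(3F)\prod_i\av{\sigma_i}{3F}^q&\le[\vec w]_{\vec p}^q\,v(3F)^{1-q/p}\prod_i\sigma_i(3F)^{q/p_i}\\
&\less[\vec w]_{\vec p}^{q\kappa}\,v(E_F)^{1-q/p}\prod_i\sigma_i(E_F)^{q/p_i}.
\end{align*}
Let $M_\sigma$ be the maximal operator for the measure $\sigma\,dx$ over the cubes $3Q$, $Q\in\D$. These cubes fall into $3^n$ dyadic lattices \cite{LN}, so $M_\sigma$ is bounded on $L^s(\sigma)$ for $1<s\le\infty$, with norm independent of $\sigma$. Write $|f_i|=g_i\sigma_i$, so that $\|g_i\|_{L^{p_i}(\sigma_i)}=\|f_iw_i\|_{p_i}$. For $h\ge0$, the last display and H\"older's inequality give
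\begin{align*}
\sum_F\Gamma_F^q\int_Fhv&\less[\vec w]_{\vec p}^{q\kappa}\sum_F\|\chi_{E_F}M_vh\|_{L^{(p/q)'}(v)}\prod_i\|\chi_{E_F}M_{\sigma_i}g_i\|_{L^{p_i}(\sigma_i)}^q\\
&\less[\vec w]_{\vec p}^{q\kappa}\|h\|_{L^{(p/q)'}(v)}\prod_i\|f_iw_i\|_{p_i}^q.
\end{align*}
The lemma follows by duality, since $\|\cdot\|_{\ell^r}\le\|\cdot\|_{\ell^q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
By the limiting argument we may assume that the $f_i$ are supported in $3Q_0$. Since $G_F\less\chi_F$, it suffices by \eqref{sparseS} to estimate $(\sum_F\Lambda_F^2\chi_F)^{1/2}$.

Fix $l\ge0$. To $F\in\F$ assign the smallest $F'\in\F$ containing $F^{(l)}$, or $F'=Q_0$ if there is none. Then $\av{|f_i|}{3F^{(l)}}\less\av{|f_i|}{3F'}$, by \eqref{principal} in the first case and by the support assumption in the second. There are at most $l$ cubes $F''\in\F$ with $F\subset F''\subsetneq F'$, since they are all strictly contained in $F^{(l)}$. So, among the cubes $F$ containing a given point, at most $l+1$ are assigned to the same $F'$. Hence, for $r\ge1$,
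\begin{equation}\label{shift}
\sum_{F\in\F}\av{|f_i|}{3F^{(l)}}^r\chi_F\less(l+1)\sum_{F\in\F}\av{|f_i|}{3F}^r\chi_F,
\end{equation}
and the same holds with $\Gamma_{F^{(l)}}$ and $\Gamma_F$ in place of the averages.

For {\it (i)}, let $r_i=\max(1,1/\alpha_i)$, so that $\sum1/r_i\ge\frac12$. By H\"older's inequality, Minkowski's inequality and \eqref{shift},
\[
\Big(\sum_F\Lambda_F^2\chi_F\Big)^{1/2}\le\prod_i\Big(\sum_FT_F(f_i)^{r_i}\chi_F\Big)^{1/r_i}\less\prod_i\Big(\sum_F\av{|f_i|}{3F}^{r_i}\chi_F\Big)^{1/r_i}.
\]
By Lemma \ref{l:sparseweight} with $m=1$, the $L^{p_i}(w_i^{p_i})$ norm of the $i$-th factor is at most a constant times $[w_i^{p_i}]_{A_{p_i}}^{\max(1/r_i,1/(p_i-1))}\|f_iw_i\|_{p_i}$. The exponent is at most $\alpha_i$, and H\"older's inequality gives {\it (i)}.

For {\it (ii)}, \eqref{group} with $r=1$ gives $\Lambda_F\less\sum_L2^{-(N-mn)L}\Gamma_{F^{(L)}}$. By Minkowski's inequality and \eqref{shift}, $\sum_F\Lambda_F^2\chi_F\less\sum_F\Gamma_F^2\chi_F$. Now apply Lemma \ref{l:sparseweight} with $r=2$.

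Sharpness follows from the usual power weights. Let $B=[-2,2]^n$ and let $\epsilon>0$ be small. First take
\[
\theta_t(x,\vec y)=\chi_{\{|x|<t\le2|x|\}}\prod_i\Phi_t^N(x-y_i),
\]
which satisfies the strong Carleson condition. Let $w_1=|x|^{(n-\epsilon)/p_1'}$, let $w_i=1$ for $i\ge2$, and let $f_i=w_i^{-1}|x|^{(\epsilon-n)/p_i}\chi_B$. Then $f_1=|x|^{\epsilon-n}\chi_B$, and $S(\vec f)w\gtrsim\epsilon^{-1}|x|^{(\epsilon-n)/p}$ on $B$. So the constant in \eqref{bound} is at least $c\epsilon^{-1}$, while $[w_1^{p_1}]_{A_{p_1}}\approx\epsilon^{1-p_1}$ and $[\vec w]_{\vec p}\approx\epsilon^{-1/p_1'}$. This forces $\alpha_1\ge1/(p_1-1)$ in {\it (i)} and an exponent of at least $p_1'$ in {\it (ii)}. The other indices are symmetric.

Next take $\theta_t(x,\vec y)=(\partial_1\varphi)_t(x-y_1)\prod_{i\ge2}\varphi_t(x-y_i)$, for which $\Theta_t(\vec1)=0$. Let $f_1=\chi_{B\cap\{y^1>0\}}$, let $f_i=\chi_B$ for $i\ge2$, and let $w_i=|x|^{(\epsilon-n)/p_i}$. For $4|x|\le t\le1$ we have $\Theta_t(\vec f)(x)=\int_{\R^{n-1}}\varphi(x^1/t,z)dz\gtrsim1$. Hence $S(\vec f)(x)^2\gtrsim\log_+(1/(4|x|))$, and $\|S(\vec f)w\|_p\gtrsim\epsilon^{-1/2-1/p}$. Since $\prod\|f_iw_i\|_{p_i}\approx\epsilon^{-1/p}$, the constant in \eqref{bound} is at least $c\epsilon^{-1/2}$. Here $[w_i^{p_i}]_{A_{p_i}}\approx\epsilon^{-1}$ and $[\vec w]_{\vec p}\approx\epsilon^{-1/p}$. This forces $\sum\alpha_i\ge\frac12$ in {\it (i)} and an exponent of at least $p/2$ in {\it (ii)}.
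\end{proof}

\end{document}
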